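\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol}

\begin{document}
\title[Small fractional parts of polynomials]{A short proof of Baker's bound for small fractional parts of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker deduced from the main conjecture for the Vinogradov mean value that $\min_{1\le n\le N}\|\alpha_kn^k+\cdots+\alpha_1n\|\ll N^{-1/2k(k-1)+\eps}$ for $k\ge8$. We replace the deduction by a short packing argument, which uses no rational approximation and gives the exponent $1/k^2$. To recover Baker's exponent this argument needs only a weaker mean value estimate, which we prove from first principles.
\end{abstract}

\maketitle

\section{Introduction}

For natural numbers $s$ and $d$, the Vinogradov mean value
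\[
J_{s,d}(N)=\int_{[0,1)^d}\Big|\sum_{n=1}^Ne(\theta_dn^d+\cdots+\theta_1n)\Big|^{2s}\,d\bs\theta
\]
counts the integer solutions of
\begin{equation}\label{system}
n_1^j+\cdots+n_s^j=n_{s+1}^j+\cdots+n_{2s}^j\quad(1\le j\le d)
\end{equation}
with $1\le n_i\le N$. As usual $e(t)=e^{2\pi it}$, $\|t\|$ is the distance from $t$ to $\mathbb Z$, and statements involving $\eps$ are asserted for every $\eps>0$. The main conjecture, a theorem of Wooley \cite{Wcubic} for $d=3$ and of Bourgain, Demeter and Guth \cite{BDG} for $d\ge4$, states that
\begin{equation}\label{main}
J_{s,d}(N)\ll_{s,d,\eps}N^{s+\eps}+N^{2s-d(d+1)/2+\eps}.
\end{equation}
Our subject is the inequality
\[
\min_{1\le n\le N}\|\alpha_kn^k+\cdots+\alpha_1n\|\ll_{k,\eps}N^{-\mu_k+\eps},\tag{i}
\]
uniform in the real numbers $\alpha_1,\dots,\alpha_k$. Baker \cite[Theorem 1]{B16} used \eqref{main} to establish (i) with $\mu_k=1/(2k(k-1))$ for $k\ge8$. We give a self-contained proof of the following slightly stronger statement.

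\begin{thm}\label{thm1}
For every $k\ge6$ one may take $\mu_k=1/(2k^2-3k+2)$ in \textup{(i)}, and hence also $\mu_k=1/(2k(k-1))$.
\end{thm}

The passage from mean values to fractional parts is made as follows.

\begin{thm}\label{thm2}
Let $k\ge2$, and let $s=s(k)$ be a natural number such that
\begin{equation}\label{hyp}
J_{s,k-1}(N)\ll_{k,\eps}N^{2s-k(k-1)/2+\eps}.
\end{equation}
Then one may take $\mu_k=1/(2s+k)$ in \textup{(i)}.
\end{thm}

By \eqref{main} the value $s=k(k-1)/2$ is admissible, and it gives $\mu_k=1/k^2$. So a reader who grants \eqref{main}, as the earlier proofs do, needs only Section~\ref{sec3} to obtain Baker's theorem. Section~\ref{sec2} removes the dependence on \eqref{main} by proving \eqref{hyp} for $s=(k-1)^2$.

We compare this with earlier work.
\medskip

\emph{Exponents.} Before \cite{B16}, the known values included $\mu_k=2^{1-k}$ (Baker \cite{B82}) and, for $k\ge9$, $\mu_k=1/(4k(k-2))$ (Wooley \cite{WII}). Hu \cite{Hu} has recently obtained $\mu_k=1/(k(k-1))$. This is a little better than $1/k^2$, so our contribution is the proof and not a new record.
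\medskip

\emph{The deduction of} (i). Both \cite{B16} and \cite{Hu} first show that the coefficients of a large Weyl sum have good simultaneous rational approximations. Baker approximates the coefficients one at a time and then bounds the least common denominator, following \cite[Chapter 4]{B86}. Hu uses a maximal mean value and a sampling inequality to find two translates of the phase with nearby coefficients, and extracts a denominator from a triangular system. Both then need \cite[Lemma 4.6]{B86} to reduce the denominator.

The use of translates $f(x+h)$, of boxes around their coefficients, and of the mean value of degree $k-1$ goes back to Vinogradov; Hu's version is the closest to ours. We make two changes. We keep the constant term as a coordinate, and we place the boxes in the set of polynomials whose values stay away from the integers. An overlap of two boxes is then already a small value of $\|f(n)\|$, and no denominator has to be found. This is the mechanism of Poincar\'e's recurrence theorem, applied to the skew product that Furstenberg \cite{F} used for the qualitative problem. We do not recover the inverse theorems for Weyl sums in \cite{B16,Hu}, or the separate results of \cite{B16} on binomials and additive forms.
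\medskip

\emph{The mean value.} The estimate in Section~\ref{sec2} is contained in a theorem of Wooley \cite[Theorem 1.1]{WII}. Our proof is a level-set form of the $p$-adic method of Linnik and Karatsuba (see \cite{CHLMRY}), and it looks several powers of $p$ ahead, as does efficient congruencing \cite{WII,Wmulti}. The iteration of H\"older's inequality in the latter method is replaced by a telescoping product. Sorting by amplitude at each scale and separating a ``narrow'' case are devices from restriction theory; compare \cite{BG,GMW}. For a short proof of the full estimate \eqref{main}, see \cite{GLYZ}.

\section{A mean value bound for Weyl sums}\label{sec2}

Put $D=d(d+1)/2$. Here and in Section~\ref{sec3}, $|E|$ is the normalized Haar measure of a subset $E$ of a torus.

\begin{thm}\label{thm3}
If $d\ge5$ and $s=d^2$, then $J_{s,d}(N)\ll_{d,\eps}N^{2s-D+\eps}$.
\end{thm}

The only cancellation we use comes from the following lemma, whose proof is Mordell's \cite{M}.

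\begin{lem}\label{lem1}
Let $p$ be prime, $1\le g<p$, $r\ge1$ and $|c_0|,\dots,|c_{p-1}|\le1$. At most $g!\,(2r)^{2g}$ polynomials $Q\in\mathbb F_p[z]$ with $\deg Q\le g$ and $Q(0)=0$ satisfy
\[
\Big|\sum_{z=0}^{p-1}c_z\,e(Q(z)/p)\Big|\ge\frac p{2r}.
\]
\end{lem}

\begin{proof}
Sum the $2g$-th power of the left side over all $p^g$ polynomials. The result is at most $p^g$ times the number of pairs of $g$-tuples in $\mathbb F_p$ whose first $g$ power sums agree. By Newton's identities such tuples are permutations of each other. So the result is at most $g!\,p^{2g}$, and the lemma follows.
\end{proof}

Fix an integer $\ell\ge d$ and a prime $p>d$. Implied constants may depend on $d$ and $\ell$, but not on $p$. Let $P$ range over the torus of real polynomials of degree at most $d$, taken modulo those with integer coefficients. For $0\le i\le\ell$, a \emph{class of level} $i$ is a residue class modulo $p^i$ in $\{1,\dots,p^\ell\}$. If $i<\ell$, its \emph{children} are the $p$ classes of level $i+1$ that it contains.

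We split the Weyl sum according to the sizes of its subsums. Let $\bs a=(a_0,\dots,a_{\ell-1})$ have entries in $\{1,\frac12,\frac14,\dots\}$, and put $a_\ell=1$, $r_i=a_{i+1}/a_i$. At level $\ell$ set $F_{\{x\}}(P)=e(P(x))$. For a class $v$ of level $i<\ell$ set
\[
F_v(P)=\frac1p\sum_{w\text{ a child of }v}F_w(P)
\]
if the right side has modulus in $(a_i/2,a_i]$, and $F_v(P)=0$ otherwise. Say that $v$ is \emph{live} at $P$ if $F_v(P)\ne0$. Write $F^{\bs a}$ for the function belonging to the class of level $0$.

By downward induction on $i$, the sum of $F_v(P)$ over all choices of $a_i,\dots,a_{\ell-1}$ has finitely many nonzero terms and equals the average of $e(P(x))$ over $v$. In particular
\begin{equation}\label{split}
p^{-\ell}\sum_{x=1}^{p^\ell}e(P(x))=\sum_{\bs a}F^{\bs a}(P).
\end{equation}
The definition has two further immediate consequences.
\begin{enumerate}
\item[(A)] If a polynomial $q$ is congruent to a constant $\theta$ modulo $1$ on $v$, then $F_v(P+q)=e(\theta)F_v(P)$.
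\item[(B)] A live class of level $i<\ell$ has more than $p/(2r_i)$ live children, since $|F_w|\le a_{i+1}$ for each child $w$.
\end{enumerate}
By (B), $F^{\bs a}$ vanishes identically unless every $r_i$ exceeds $1/2$. As $r_i$ is a power of $2$, we may restrict attention to those $\bs a$ with all $r_i\ge1$. Fix one, and let
\[
\lambda_i=\max_{v\text{ of level }i}\big|\{P: v\text{ is live at }P\}\big|.
\]

\begin{lem}\label{lem2}
For $0\le i\le\ell-d$ we have, uniformly in $\bs a$,
\[
\lambda_i\ll p^{-D}\lambda_{i+1}\;r_i^{D+1}\prod_{j=1}^{d-1}r_{i+j}^{3(d-j)}.
\]
\end{lem}

\begin{proof}
A live class has a live child, so $\lambda_i\le p\lambda_{i+1}$. This suffices if $r_i>p/(4d)$. Suppose then that $r_i\le p/(4d)$, and put
\[
R=\prod_{j=0}^{d-1}r_{i+j}^{d-j}.
\]
Since $3d\le D+1$ for $d\ge5$, it is enough to show that $\lambda_i\ll p^{-D}R^3\lambda_{i+1}$.

Let $v$ be a class at which $\lambda_i$ is attained. For $x\in v$, write $[x]_j$ for the class of level $i+j$ containing $x$. Call $(x_0,\dots,x_{d-1})\in v^d$ \emph{good} for $P$ if its entries lie in distinct children of $v$, and the classes
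\[
v,\qquad[x_0]_1,\qquad[x_t]_j\quad(1\le j\le t\le d-1)
\]
are all live at $P$. Suppose that $v$ is live at $P$, and choose the $x_t$ at random, one level at a time. By (B) and the inequality $p/(2r_i)\ge2d$, they fall in distinct live children of $v$ with probability at least $(4r_i)^{-d}$. For $j\ge1$, in passing from level $i+j$ to the next, fewer than $d-j$ of the points are required to remain in live classes, and each does so with probability at least $1/(2r_{i+j})$. Thus the tuple is good with probability $\gg R^{-1}$. On integrating over $P$, we find a fixed tuple such that the set $L$ of $P$ for which it is good satisfies
\begin{equation}\label{Llow}
|L|\gg R^{-1}\lambda_i.
\end{equation}
We may assume that $L$ is nonempty.

Use the coordinate $y=(x-x_0)/p^i$ on $v$. The coordinates $y_1,\dots,y_{d-1}$ of $x_1,\dots,x_{d-1}$ are distinct and nonzero modulo $p$. Consider the $p^D$ polynomials
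\[
q=\sum_{j=0}^{d-1}\frac{Q_j(y)}{p^{j+1}},
\]
where $Q_j$ is a linear combination of $y^{j+1},\dots,y^d$ with coefficients in $\{0,\dots,p-1\}$. We claim that, for every $P$,
\begin{equation}\label{count}
\#\{q:P+q\in L\}\ll R^2.
\end{equation}
Each $q$ takes integer values on $[x_0]_1$, where $p\mid y$. So by (A) the left side of \eqref{count} is zero unless $[x_0]_1$ is live at $P$. Integrating \eqref{count} over $P$ therefore gives $p^D|L|\ll R^2\lambda_{i+1}$, which with \eqref{Llow} proves the lemma.

To prove \eqref{count} we choose $Q_{d-1},\dots,Q_0$ in that order, and show that there are $O(r_{i+j}^{2(d-j)})$ possibilities for $Q_j$. Let $P^*$ be the sum of $P$ and the terms of $q$ already chosen. Suppose that the class $y\equiv b\pmod{p^j}$ is live at $P+q$. The terms of $q$ with index less than $j$ are constant modulo $1$ on this class, and the term with index $j$ is constant modulo $1$ on each child $w_z$, given by $y\equiv b+p^jz\pmod{p^{j+1}}$. Hence (A) gives
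\begin{equation}\label{large}
\Big|\sum_{z=0}^{p-1}c_z\,e\Big(\frac{Q_j(b+p^jz)}{p^{j+1}}\Big)\Big|>\frac p{2r_{i+j}},
\qquad c_z=\frac{F_{w_z}(P^*)}{a_{i+j+1}}.
\end{equation}
Here $|c_z|\le1$, and $c_z$ does not depend on $Q_j,\dots,Q_0$.

For $j=0$ we apply \eqref{large} to $v$, with $b=0$. Lemma~\ref{lem1} with $g=d$ leaves $O(r_i^{2d})$ possibilities for $Q_0$. For $j\ge1$ we apply it to $[x_t]_j$, with $b=y_t$, for each $t=j,\dots,d-1$. Since
\[
Q_j(y_t+p^jz)\equiv Q_j(y_t)+p^jQ_j'(y_t)z\pmod{p^{j+1}},
\]
Lemma~\ref{lem1} with $g=1$ leaves $O(r_{i+j}^2)$ possibilities for each $Q_j'(y_t)$ modulo $p$. Now $y^{-j}Q_j'(y)$ is a polynomial of degree less than $d-j$, so these $d-j$ residues determine $Q_j'$ modulo $p$. As $p>d$, they determine $Q_j$. This proves \eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Apply Lemma~\ref{lem2} for $i=0,\dots,\ell-d$ in turn, and use $\lambda_{\ell-d+1}\le1$. Each $r_i$ occurs with total exponent at most
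\[
D+1+\tfrac32d(d-1)=2d^2-d+1\le2s-1,
\]
and $r_0r_1\cdots r_{\ell-1}=1/a_0$. Hence
\[
\int|F^{\bs a}(P)|^{2s}\,dP\le a_0^{2s}\lambda_0\ll a_0\,p^{-D(\ell-d)}.
\]
The entries of $\bs a$ are nondecreasing, so at most $(u+1)^\ell$ of the vectors $\bs a$ have $a_0=2^{-u}$. Thus $\sum_{\bs a}a_0^{1/2s}\ll1$, and Minkowski's inequality applied to \eqref{split} yields
\[
J_{s,d}(p^\ell)\ll(p^\ell)^{2s-D+Dd/\ell}.
\]
Fix $\ell\ge d$ with $Dd/\ell\le\eps$. For $N>d^\ell$, Bertrand's postulate supplies a prime $p>d$ with $N\le p^\ell\le2^\ell N$. Since $J_{s,d}(N)\le J_{s,d}(p^\ell)$, the theorem follows.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $f(x)=\alpha_kx^k+\cdots+\alpha_1x$ and
\[
\delta=\min_{1\le n\le N}\|f(n)\|,\qquad H=\lfloor N/2\rfloor,\qquad D=k(k-1)/2.
\]
We may suppose that $N\ge2$ and $\delta>0$. For $\bs\beta\in(\mathbb R/\mathbb Z)^k$ put
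\[
P_{\bs\beta}(x)=\alpha_kx^k+\beta_{k-1}x^{k-1}+\cdots+\beta_1x+\beta_0.
\]
We estimate in two ways the measure of
\[
E=\{\bs\beta:\|P_{\bs\beta}(n)\|\ge\delta/2\text{ for }n=1,\dots,H\}.
\]

\emph{Lower bound.} For $h=1,\dots,H$, let $B_h$ be the box in which each $\beta_j$ differs from the coefficient of $x^j$ in $f(x+h)$ by less than $\delta/(2kH^j)$, modulo $1$. For $\bs\beta\in B_h$ we have
\begin{equation}\label{close}
\|P_{\bs\beta}(x)-f(x+h)\|<\delta/2\qquad(x\in\mathbb Z,\ |x|\le H).
\end{equation}
Since $\|f(n+h)\|\ge\delta$ for $1\le n\le H$, it follows that $B_h\subset E$. Moreover the boxes are disjoint. For if $\bs\beta\in B_h\cap B_{h'}$ with $h<h'$, then \eqref{close} for both boxes at $x=-h$ gives
\[
\|f(h'-h)\|=\|f(h'-h)-f(0)\|<\delta,
\]
which the definition of $\delta$ forbids. Therefore
\begin{equation}\label{lower}
|E|\ge H\cdot(\delta/k)^kH^{-D}.
\end{equation}

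\emph{Upper bound.} The tent function
\[
\phi(t)=\frac2\delta\max\Big(0,\,1-\frac{2\|t\|}\delta\Big)=\sum_{m\in\mathbb Z}b_m\,e(mt)
\]
has $b_0=1$ and $b_m=\big(\frac{\sin(\pi m\delta/2)}{\pi m\delta/2}\big)^2\ge0$ for $m\ne0$, and $\sum_m b_m=\phi(0)=2/\delta$. Put $S_m(\bs\beta)=\sum_{n=1}^He(mP_{\bs\beta}(n))$. For $\bs\beta\in E$,
\[
0=\sum_{n=1}^H\phi(P_{\bs\beta}(n))=H+\sum_{m\ne0}b_mS_m(\bs\beta).
\]
If $m\ne0$, orthogonality expresses $\int|S_m|^{2s}\,d\bs\beta$ as a sum of numbers of modulus $1$, one for each solution of \eqref{system} with $d=k-1$ and $1\le n_i\le H$. So this integral is at most $J_{s,k-1}(H)$, and Minkowski's inequality gives
\[
H|E|^{1/2s}\le\frac2\delta\,J_{s,k-1}(H)^{1/2s}.
\]
By \eqref{hyp},
\begin{equation}\label{upper}
|E|\ll_{k,\eps}\delta^{-2s}H^{-D+\eps}.
\end{equation}

Comparing \eqref{lower} with \eqref{upper}, we obtain $\delta^{2s+k}\ll_{k,\eps}H^{-1+\eps}$, as required.
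\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Theorem~\ref{thm3} with $d=k-1$ gives \eqref{hyp} for $s=(k-1)^2$. Now apply Theorem~\ref{thm2}, noting that
\[
2s+k=2k^2-3k+2\le2k(k-1).\qedhere
\]
\end{proof}

\end{document}
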